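\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\GC}{{\rm GC}}
\newcommand{\Ca}{{\rm C}}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\title{The Harris--Aharony Law and Gaussian Sample-to-Sample Fluctuations in Two-Dimensional Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study critical site-bond percolation on the square lattice with quenched bonds, and critical site percolation on the triangular lattice with quenched vacancies. We prove that the density $M$ of the largest cluster has relative variance of exact order $L^2\pi_4(L)^2$, where $\pi_4$ is the four-arm probability. This is the Harris--Aharony law $L^{\alpha/\nu}$, and on the triangular lattice the order is $L^{-1/2}$. The mean finite cluster size $\chi$ obeys the same upper bound, and the same lower bound when the sample has a sharp enough corner. The fluctuations are asymptotically Gaussian. The results hold at every disorder strength, for grand-canonical and canonical impurity distributions, and we compute the difference between the two variances.
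\end{abstract}

\section{Introduction}

An experiment on a disordered material is done on one sample, whereas theory usually computes an average over samples. Let $X(\omega)$ be the thermal average of an observable in a sample of linear size $L$ with impurity configuration $\omega$, and let $[\,\cdot\,]$ be the average over $\omega$. The reliability of a single sample is measured by
\[
R_X=V_X/[X]^2,\qquad V_X=[X^2]-[X]^2 .
\]
In two dimensions, self-averaging is strong when $R_X$ decays like $L^{-2}$, and weak when it decays like a smaller power. When disorder is irrelevant in the sense of Harris \cite{Harris}, a renormalization argument of Aharony and Harris \cite{AH} predicts $R_X\sim L^{\alpha/\nu}$ at criticality. Wiseman and Domany \cite{WD} developed the corresponding finite-size scaling theory and tested it on spin models. The effect of fixing the number of impurities was discussed in \cite{WD,AHW}.

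Vasilyev \cite{V} tested the prediction on site-bond percolation, with the bonds quenched and the sites averaged. He simulated one point of the critical curve for $L\le128$ and found $R_M$ and $R_\chi$ close to multiples of $L^{-1/2}$, whether or not the number of bonds was fixed. He expected the same behavior in site percolation with some of the sites frozen.

The closest rigorous results concern crossing and arm events. Benjamini, Kalai and Schramm \cite{BKS} related the variance of a quenched crossing probability to noise sensitivity (see also \cite{ABGM}). For triangular site and square bond percolation, the work of Garban, Pete and Schramm \cite{GPS} and of Tassion and Vanneuville \cite{TV} gives the order $L^2\pi_4(L)^2$ for the covariance of a crossing event under a fixed noise. For Voronoi percolation, Vanneuville \cite{Van} proved an upper bound of this order on the quenched variance, improving \cite{AGMT}. These theorems do not cover $M$ or $\chi$, the site-bond model, or a fixed number of impurities, and they give no limit distribution.

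Here we prove, for both impurity distributions, that
\[
R_M\asymp L^2\pi_4(L)^2,\qquad \frac{M-[M]}{\sqrt{V_M}}\ \text{ is asymptotically standard normal}.
\]
The same holds for $\chi$ in samples with a sharp enough corner, and the upper bound on $R_\chi$ holds in all our samples. We also obtain a formula for the difference between the two ensembles. The full statement is in Section~\ref{sec:results}.

To connect this with the prediction, recall Kesten's relation $|p-p_c|\,\xi^2\pi_4(\xi)\asymp1$ for the correlation length $\xi$ \cite{Kesten}. It turns $L^2\pi_4(L)^2$ into $L^{2/\nu-2}=L^{\alpha/\nu}$, with $\alpha=2-2\nu$. For $\nu=4/3$ one has $\alpha=-2/3$ and $\alpha/\nu=-1/2$. Our estimates do not assume that the exponents exist.

Section~\ref{sec:models} defines the models and lists the known facts that we use. Section~\ref{sec:criterion} proves a general criterion for self-averaging with Gaussian fluctuations. Section~\ref{sec:results} applies it to $M$ and $\chi$, and Section~\ref{sec:conclusion} concludes.

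\section{Two percolation models and two impurity distributions}
\label{sec:models}

Both models have quenched variables $\omega_e\in\{0,1\}$ of density $p\in(0,1)$ and independent thermal site variables $\sigma_v\in\{0,1\}$ of density $p_s\in(0,1)$.

\emph{Site-bond model (SB).} The lattice is $\mathbb Z^2$ and $e$ runs over the bonds. A site is occupied if $\sigma_v=1$. Clusters consist of occupied sites joined by bonds with $\omega_e=1$. The pair $(p_s,p)$ is any point of the critical curve.

\emph{Diluted site model (DS).} The lattice is triangular and $e$ runs over the sites. A site is occupied if $\sigma_v\omega_v=1$, so the sites with $\omega_v=0$ are frozen in the empty state. Criticality means $pp_s=1/2$.

The sample $\Lambda$ is either the $L\times L$ torus or the part of the lattice in $L\mathcal D$, with free boundary. Here $\mathcal D$ is a fixed convex polygon with vertices on the lattice. The sample has $N\asymp L^2$ quenched variables. In the grand-canonical ensemble (GC) they are independent. In the canonical ensemble (C) they are uniform subject to $\sum_e\omega_e=\lfloor pN\rfloor$.

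Let $\av{\cdot}$ be the average over $\sigma$, and let $m_1\ge m_2\ge\cdots$ be the cluster sizes. The observables of \cite{V} are
\[
M=\frac{\av{m_1}}{|\Lambda|},\qquad
\chi=\Big\langle\frac{\sum_{i\ge2}m_i^2}{\sum_{i\ge2}m_i}\Big\rangle\qquad(0/0=0).
\]
The symbols $\P$, $\E$ and $\|\cdot\|_k$ refer to the product law of $(\omega,\sigma)$. We write $\nabla_ef$ for the change of $f$ when $\omega_e$ is switched from $0$ to $1$. Throughout, $L$ is large. Positive constants $c,C$ may depend on the model and on $\mathcal D$, and $\asymp$ denotes two-sided bounds with such constants.

\subsection*{Known facts}

Restrict the full-plane configuration to the annulus $r<|x|\le R$. Let $\pi_1(r,R)$ be the probability that a cluster crosses it. Let $\pi_4(r,R)$ be the probability that two distinct clusters cross it, which is the alternating four-arm event. Put $\pi_j(R)=\pi_j(1,R)$. We use the Harris--FKG and BK--Reimer inequalities, and the following standard facts.

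\begin{enumerate}
\item[(F1)] \emph{Box crossing.} Rectangles of fixed shape have open crossings, and closed (dual) crossings, with probability bounded below. Consequently $\pi_1(r,R)\asymp\pi_1(R)/\pi_1(r)$ and $c(r/R)^{1/2}\le\pi_1(r,R)\le C(r/R)^c$.
\item[(F2)] \emph{Arm separation.} At the cost of a constant factor, four alternating arms can be separated and extended through disjoint corridors of fixed shape. In particular $\pi_4(r,R)\asymp\pi_4(R)/\pi_4(r)$ and $\pi_4(2R)\asymp\pi_4(R)$.
\item[(F3)] \emph{Universal exponents.} Three alternating arms in a half-plane of fixed rational direction have probability at most $C(r/R)^2$. Four alternating arms and a disjoint fifth open arm in the plane have probability at least $c(r/R)^2$. By Reimer's inequality, $\pi_1(r,R)\pi_4(r,R)\ge c(r/R)^2$.
\end{enumerate}

These are classical for the triangular lattice \cite{Kesten,KSZ,Nolin}. For SB, the process $\sigma_u\sigma_v\omega_{uv}$ is a symmetric, positively associated, finitely dependent bond percolation. The theorem of \cite{KST} bounds its long crossings below in terms of its short ones, and likewise for its dual. A very small short-crossing probability would place a neighborhood of $(p_s,p)$ in one phase, by the usual finite-size criterion. This gives (F1).

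The model SB is also an independent coloring of a periodic tiling with one tile for each site, bond and face, the faces being closed. The classical proofs of (F2) and (F3) need only this structure and (F1). The separation step is carried out for arbitrary tilings in \cite{GMM}.

Put $s(r)=r^2\pi_1(r)$ and $s=s(L)$. For $r\le R$, (F1)--(F3) give
\begin{equation}\label{eq:s}
c\Big(\frac rR\Big)^{2-c}\le\frac{s(r)}{s(R)}\le C\Big(\frac rR\Big)^{3/2},
\qquad s(r)\pi_4(r)\le C\,s(R)\pi_4(R).
\end{equation}
On the torus, the upper bounds that we need at radii above $L/4$ follow from those at $L/4$ by changing the constants.

The next estimates are of a known type \cite{Nguyen,BCKS}. We prove them in the form we need.

\begin{lemma}\label{lem:mass}
Let $k,K\ge1$.
\begin{enumerate}
\item[(a)] The number $Z$ of sites in a disc of radius $Kr$ that are joined to distance $r$ satisfies $\|Z\|_k\le C_kK^2s(r)$.
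\item[(b)] For large $r$, with probability at least $c_K$, the annulus $r<|x|\le2r$ contains a cluster that surrounds the origin and has at least $Ks(r)$ sites.
\item[(c)] $\|\sum_im_i^2\|_k\le C_ks^2$ and $\P(m_2\ge cs)\ge c$.
\item[(d)] Let $G$ be one plus the size of the largest cluster inside a disc of radius $cL$. Then $\|1/G\|_k\le C_k/s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By covering we may take $K=1$. Take $k\ge2$ distinct sites, and let $d_i$ be the distance from the $i$th to the nearest other one. Arms to distance $d_i/3$ are independent, so all the sites are counted with probability at most $\prod_iC\pi_1(r)(r/d_i)^{1/2}$. With ties broken by index, the nearest-neighbor graph is a forest with one doubled edge in each component. Sum over the positions leaf by leaf, using $\sum_{0<|x|\le2r}r/|x|\le Cr^2$. This bounds the $k$th factorial moment by $C_ks(r)^k$.

(b) Let $r'=\lambda r$ with $\lambda$ small. With probability at least $c_\lambda$, all $3r'\times r'$ and $r'\times3r'$ rectangles of the grid $r'\mathbb Z^2$ inside the annulus are crossed lengthwise. One cluster then surrounds the origin and contains every site of the middle third of the annulus that is joined to distance $10r'$. The number $Z$ of such sites has $\E Z\asymp r^2\pi_1(r')\ge c\lambda^{-c}s(r)$, and $\|Z\|_2\le C\E Z$ by (a). Apply the Paley--Zygmund and Harris inequalities.

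(c) Group the clusters by their dyadic diameter $r$, and cover $\Lambda$ by $C(L/r)^2$ discs of radius $Cr$. By (a) and \eqref{eq:s} the norm is at most $C_k\sum_r(L/r)^2s(r)^2\le C_ks^2$. For the second claim, use (b) in two annuli separated by an uncrossed one.

(d) For $C\le t\le cL$ the disc contains $ct^2$ disjoint annuli of radius $L/t$. By (b) and \eqref{eq:s}, $\P(G<cs/t^2)\le e^{-ct^2}$. Since $G\ge1$ and $s=o(L^2)$, this suffices.
\end{proof}

\section{A self-averaging criterion}
\label{sec:criterion}

Assign each quenched variable to a site. In SB a bond goes to its left or lower end, and in DS a site goes to itself. Let $E_v$ be the set assigned to $v$, and define the \emph{cell variable}
\[
Y_v=\big(\sigma_v,(\sigma_v\omega_e)_{e\in E_v}\big).
\]
Under $\P$ the cells are independent, and they determine the clusters. A site with $\sigma_v=0$ hides its quenched variables. For this reason the thermal average acts as a noise on whole cells, although it never resamples a bond.

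For $W\subset\Lambda$, let $\E_W$ average over the cells in $W$. A function $g$ of the cells has the orthogonal Hoeffding decomposition $g=\sum_{S\subset\Lambda}g_S$, where $g_S$ depends only on the cells in $S$ and $\E_vg_S=0$ for $v\in S$. Put
\[
\rho=p_s^{1/4},\qquad Tg=\sum_S\rho^{|S|}g_S,\qquad \|g\|_T=\|Tg\|_2 .
\]
The operator $T$ averages over resampling each cell with probability $1-\rho$. Hence $|g|\le g'$ implies $\|g\|_T\le\|g'\|_T\le\|g'\|_2$. The norm is multiplicative for functions of disjoint sets of cells, and $\E_W$ contracts it. Also
\begin{equation}\label{eq:ES}
\|g-\E g\|_T^2\le\sum_v\|g-\E_vg\|_T^2\le\sum_v\|\osc_vg\|_T^2 ,
\end{equation}
where $\osc_v$ is the oscillation over the values of $Y_v$.

This one norm controls both ensembles.

\begin{lemma}\label{lem:transfer}
In both ensembles, $[\av g^2]\le C\|g\|_T^2$.
\end{lemma}

\begin{proof}
For a function $\phi$ of one cell, $\av\phi=p_s\phi(1,\omega)+(1-p_s)\phi(0,0)$. Thus
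\[
\Var\av\phi=p_s^2\Var\phi(1,\omega)\le p_s\Var\phi .
\]
By tensorization, the $\av{g_S}$ are the Hoeffding components of $\av g$ with respect to the blocks $(\omega_e)_{e\in E_v}$, and $\|\av{g_S}\|_2^2\le\rho^{4|S|}\|g_S\|_2^2$. This proves the GC case.

It also shows that $\Phi=\sum_S\rho^{-|S|}\av{g_S}$ has $\|\Phi\|_2\le\|g\|_T$. Let $U$ contain each site independently with probability $\rho$, and let $\omega_U$ be the variables assigned to $U$. Then $\av g$ is the average over $U$ of $\E(\Phi\mid\omega_U)$.

Let $n_U$ count the remaining quenched variables. The density of the canonical law of $\omega_U$ with respect to its product law is at most
\[
\frac{\max_k\P({\rm Bin}(n_U,p)=k)}{\P({\rm Bin}(N,p)=\lfloor pN\rfloor)}\le C\sqrt{\frac N{1+n_U}} .
\]
The right side has bounded mean, because $n_U$ dominates ${\rm Bin}(\lceil N/2\rceil,1-\rho)$. Jensen's inequality now gives $[\av g^2]_\Ca\le C\|\Phi\|_2^2$.
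\end{proof}

\begin{proposition}[Criterion]\label{prop:crit}
Let $f=f_L$ be functions of the cells and let $h=h_L>0$. Suppose that for all $v\in\Lambda$ and $r\ge0$,
\begin{equation}\label{eq:crit}
\sum_{S\ni v,\ \diam S\ge r}\rho^{2|S|}\|f_S\|_2^2\le C(1+r)^{-c}h^2 .
\end{equation}
Put $F=\av f$ and $\eps=Lh$. Then:
\begin{enumerate}
\item[(i)] $V_F\le C\eps^2$ in both ensembles, and $[F]_\Ca=[F]_\GC+o(\eps)$.
\item[(ii)] $V_F^\GC-V_F^\Ca=p(1-p)N^{-1}(\partial_p[F]_\GC)^2+o(\eps^2)$.
\item[(iii)] In either ensemble, if $V_F/\eps^2$ converges along a subsequence, then $(F-[F])/\eps$ converges along it to the centered Gaussian law with that variance.
\item[(iv)] Suppose also that $\nabla_ef=o(h)$, uniformly, whenever the at most six quenched variables adjacent to $e$ vanish. Then, in both ensembles,
\[
V_F\ge c\sum_e(\E\nabla_ef)^2-o(\eps^2).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
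Let $q=1-p$, $\psi_e=(\omega_e-p)/\sqrt{pq}$ and $\psi_I=\prod_{e\in I}\psi_e$. Expand
\[
(F-\E f)/\eps=\sum_{I\ne\emptyset}c_I\psi_I .
\]
By \eqref{eq:crit} with $r=0$ and Lemma~\ref{lem:transfer}, $|c_I|\le C/L$ and $\sum_Ic_I^2\le C$. Put $\zeta=N^{-1/2}\sum_e\psi_e$ and $b=N^{-1/2}\sum_ec_{\{e\}}$. Then
\begin{equation}\label{eq:b}
\eps c_{\{e\}}=\sqrt{pq}\,\E\nabla_ef,\qquad
\eps b=[F\zeta]_\GC=\sqrt{pq/N}\;\partial_p[F]_\GC .
\end{equation}

\emph{Finite range.} Fix $r\ge1$ and let $\Psi=\eps^{-1}\sum\av{f_S}$, summed over nonempty $S$ with $\diam S<r$. Summing \eqref{eq:crit} over $v$ and using Lemma~\ref{lem:transfer}, we get in both ensembles
\begin{equation}\label{eq:approx}
\big[\big((F-\E f)/\eps-\Psi\big)^2\big]\le Cr^{-c}.
\end{equation}
Each of $\Psi$ and $\Psi-b\zeta$ is a sum of $O(L^2)$ terms of size $O(1/L)$ and bounded range, where the implied constants now depend on $r$. Under the product law their $k$th cumulants are $O(L^{2-k})$, so they are asymptotically Gaussian.

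\emph{The constraint.} Let $\omega$ be grand-canonical and $\Delta=\sum_e\omega_e-\lfloor pN\rfloor$. Flip $|\Delta|$ uniformly chosen variables among those whose value is in excess. By symmetry the result $\omega'$ is canonical. We claim that
\begin{equation}\label{eq:couple}
\|\Psi(\omega')-\Psi(\omega)+b\zeta(\omega)\|_2=O(L^{-1/2}).
\end{equation}
We treat $\Delta>0$; the other sign is symmetric.

Given $\omega$, the number of pairs of flips within the range of $\Psi$ has second moment $O((1+\Delta^2/N)^2)$. Since $\nabla_e\Psi=O(1/L)$, the difference $\Psi(\omega)-\Psi(\omega')$ equals the sum of $\nabla_e\Psi(\omega)$ over the flipped $e$, up to $O(1/L)$ in $L^2$. Given $\omega$, that sum has variance $O(\Delta/L^2)$ and mean
\[
\Delta\,\frac{\sum_e\omega_e\nabla_e\Psi}{\sum_e\omega_e}.
\]
The numerator is a finite-range sum with mean $pb\sqrt{N/(pq)}$ and fluctuations $O(1)$ in $L^4$. The denominator is at least $\lfloor pN\rfloor$, and equals $pN+O(L)$ in $L^4$. As $\|\Delta\|_4=O(L)$, the conditional mean is $b\zeta+O(1/L)$ in $L^2$. This proves \eqref{eq:couple}.

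In the canonical ensemble $\Psi$ is therefore asymptotically Gaussian, with mean $o(1)$ and variance $\E\Psi^2-b^2+o(1)$. Letting $L\to\infty$ and then $r\to\infty$ in \eqref{eq:approx} gives (i)--(iii).

\emph{Lower bound.} Since $b^2\le\sum_ec_{\{e\}}^2$, both variances are at least $\eps^2(\sum_{|I|\ge2}c_I^2-o(1))$. Let $J_e$ be the set of variables adjacent to $e$. Average $\nabla_eF/\eps$ conditionally on $\omega=0$ on $J_e$. The hypothesis of (iv) gives
\[
\sum_{J\subset J_e}\big(-\sqrt{p/q}\big)^{|J|}c_{J\cup\{e\}}=o(1/L).
\]
Hence $c_{\{e\}}^2\le C\sum_{\emptyset\ne J\subset J_e}c_{J\cup\{e\}}^2+o(L^{-2})$. Sum over $e$ and use \eqref{eq:b}.
\end{proof}

Formula (ii) has the form of the Lebowitz--Percus--Verlet correction for thermal ensembles \cite{LPV}.

To check \eqref{eq:crit} we adapt the revealment argument of Schramm and Steif \cite{SS}. Our algorithm needs to be economical only on a part of the cells.

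\begin{lemma}\label{lem:reveal}
Suppose $g$ is determined by a randomized algorithm that queries cells one at a time, and that each cell of $W$ is queried with probability at most $\delta$. Then $\|g-\E_Wg\|_T\le C\delta^c\|g\|_2$.
\end{lemma}

\begin{proof}
Fix $1\le k\le K$. For $U\subset W$ with $|U|=k$, let $u_U$ be the sum of the $g_S$ with $S\cap W=U$ and $|S|\le K$. Put $u=\sum_Uu_U$. Let $J$ be the queried set. Let $\mathcal F$ record the algorithm's randomness, the queried cells and all cells outside $W$.

Given $\mathcal F$, the cells of $W\setminus J$ keep their product law. The functions $u_U$ with $U\cap J=\emptyset$ are then the Hoeffding components of $u$ of degree $k$. Therefore
\[
\E(u^2\mid\mathcal F)\ge\E(u\mid\mathcal F)^2+\sum_U\one_{\{U\cap J=\emptyset\}}\E_Wu_U^2 .
\]
Take expectations and apply Cauchy--Schwarz:
\[
\|\E(u\mid\mathcal F)\|_2^2\le\sum_U\E\big(\one_{\{U\cap J\ne\emptyset\}}\E_Wu_U^2\big)
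\le\sqrt{k\delta}\sum_U\|u_U\|_4^2\le C^K\sqrt\delta\,\|u\|_2^2 .
\]
The last step is Bonami's inequality: $\|\phi\|_4\le C^K\|\phi\|_2$ for $\phi$ of degree at most $K$ on a product of finite spaces whose atoms have probability bounded below \cite[Ch.~10]{OD}.

Since $g$ is $\mathcal F$-measurable, $\|u\|_2^2=\E(gu)\le\|g\|_2\|\E(u\mid\mathcal F)\|_2$. So $\|u\|_2^2\le C^K\sqrt\delta\,\|g\|_2^2$. Summing over $k$ gives
\[
\|g-\E_Wg\|_T^2\le\big(KC^K\sqrt\delta+\rho^{2K}\big)\|g\|_2^2 .
\]
Take $K$ to be a small multiple of $\log(1/\delta)$.
\end{proof}

\section{Results for the largest cluster and the mean cluster size}
\label{sec:results}

\begin{theorem}
Put $\eps_L=L\pi_4(L)$. The following statements hold as $L\to\infty$, for both models and both ensembles.
\begin{enumerate}
\item[(a)] In every sample, $R_M\asymp\eps_L^2$ and $R_\chi\le C\eps_L^2$. Moreover $L^{-2+c}\le\eps_L^2\le L^{-c}$, and in DS $\eps_L^2\asymp L^{-1/2}$.
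\item[(b)] If the polygon $\mathcal D$ has an angle at most $\theta_0$, then $R_\chi\asymp\eps_L^2$. In DS one can take $\theta_0=5\pi/6$. In SB, $\theta_0$ is a positive constant depending on $(p_s,p)$.
\item[(c)] The variable $(X-[X])/\sqrt{V_X}$ converges to the standard normal law for $X=M$, and for $X=\chi$ under the hypothesis of (b). In every sample, all subsequential limits of $\eps_L^{-1}(M/[M]-1,\ \chi/[\chi]-1)$ are centered Gaussian vectors.
\item[(d)] In every sample, for $X=M$ and $X=\chi$,
\[
R_X^\GC-R_X^\Ca=\frac{p(1-p)}N\Big(\frac{\partial\ln[X]_\GC}{\partial p}\Big)^2+o(\eps_L^2).
\]
Furthermore $c\le R_M^\Ca/R_M^\GC\le1-c$.
\end{enumerate}
\end{theorem}

We shall apply the criterion to
\[
f_1=\max(m_1,L^{2/3}),\qquad f_2=\sum_im_i^2-f_1^2 ,
\]
with $h=s\pi_4(L)$ and $h=s^2\pi_4(L)$ respectively. Call an event \emph{negligible} if its probability decays faster than every power of $L$. By Lemma~\ref{lem:mass} and $s\ge cL^{3/2}$, the event $f_1\ne m_1$ is negligible, $\E f_1\asymp s$ and $\E f_2\asymp s^2$.

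\subsection{Four arms under noise}

Fix $v\in\Lambda$. Let $B_j$ be the set of sites of $\Lambda$ within distance $2^j$ of $v$. Choose $\ell$ with $2^\ell\asymp L$ and $B_\ell=\Lambda$. Put $W_0=B_0$, $W_j=B_j\setminus B_{j-1}$, $w_j=\pi_4(2^j)$ and $s_j=s(2^j)$.

Let $O_{i,n}$ and $A_{i,n}$ be the events that the configuration in $B_n\setminus B_i$ has at least one and at least two crossing clusters. Both are certain if $n\le i$. Each implies the corresponding event in any subannulus. Uniformly in $v$,
\begin{equation}\label{eq:A}
\P(A_{i,n})\le Cw_n/w_i\qquad(0\le i\le n\le\ell).
\end{equation}
In the bulk this is (F2). In a polygon, discard the boundedly many dyadic radii comparable to $L$, to the distance from $v$ to the boundary, or to its distance to the nearest corner. At most three ranges of radii remain, in which the sample is an annulus, a half-annulus or an annular sector. In the last two cases, two crossing clusters give three alternating arms in a half-plane. By (F3) this has probability at most $C(r/R)^2\le C\pi_4(r,R)$. Multiplying the independent bounds gives \eqref{eq:A}.

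For $j\ge3$ let $W_j^+=B_{j+1}\setminus B_{j-2}$ and
\[
\cN_jg=(\E_{W_j^+}g^2)^{1/2}.
\]
We also put $\cN_0g=|g|$, and $\cN_j$ below always has $j=0$ or $j\ge3$. These maps are subadditive, they are multiplicative for functions of disjoint sets of cells, and $\|\cN_jg\|_T\le\|g\|_2$.

Explore $W_j^+$ as follows. Query the cells along its inner and outer circles, and those on a uniformly shifted grid of lattice lines with spacing $\lceil2^{j/4}\rceil$. Then reveal all clusters of $W_j^+$ that meet these cells. A cell of $W_j$ is queried only if it is within distance $2^{j/8}$ of the grid, or if a neighbor has an open arm of length of order $2^{j/8}$. This has probability at most $C2^{-cj}$. Each unrevealed cluster is a full cluster of $\Lambda$, with at most $C2^{j/2}<L^{2/3}$ sites.

Suppose that this exploration and the cells outside $W_j^+$ together determine $g$. Fix the outside cells and apply Lemma~\ref{lem:reveal} in $W_j^+$. Then apply Minkowski's inequality to the part of $T$ that acts outside. We obtain
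\begin{equation}\label{eq:local}
\|g-\E_{W_j}g\|_T\le C2^{-cj}\|\cN_jg\|_T .
\end{equation}

For DS the next lemma also follows from \cite{TV}, and a Voronoi analogue is in \cite{Van}. The proof here is different and covers SB.

\begin{lemma}\label{lem:arms}
For all $j$ and $0\le n\le\ell$, $\|\cN_j\one_{A_{0,n}}\|_T\le Cw_n$.
\end{lemma}

\begin{proof}
Fix $i$ and put $u_n=\|\one_{A_{i,n}}\|_T\,w_i/w_n$. This is bounded for $i\le n\le i+2$. For larger $n$, let $g_j$ be the conditional probability of $A_{i,n}$ given the cells of $B_j$. Then $g_{i+2}\le Cw_n/w_i$ by \eqref{eq:A}. For $i+3\le j\le n$,
\[
g_j-g_{j-1}=\E_{W_{j+1}}(1-\E_{W_j})g_{j+1},\qquad
0\le g_{j+1}\le C\,\one_{A_{i,j-2}}\,w_n/w_{j-2}.
\]
Unrevealed clusters of $W_j^+$ do not affect $A_{i,n}$, so \eqref{eq:local} applies to $g_{j+1}$. Summing the increments gives
\[
u_n\le C+C\sum_{j=i+3}^n2^{-cj}u_{j-2}.
\]
By Gronwall's lemma $u_n\le C$, uniformly in $i$ and $n$.

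This proves the claim for $j=0$, and also for $n<j-2$, where $\cN_j$ has no effect. In the remaining case use $\cN_j\one_{A_{0,n}}\le\one_{A_{0,j-2}}\one_{A_{j+1,n}}$ and multiplicativity.
\end{proof}

\subsection{Verification of the criterion}

Choose a disc of radius $cL$ in the sample, at distance at least $cL$ from $v$, and define $G$ there as in Lemma~\ref{lem:mass}(d). Fix a constant $\kappa\ge3$ such that this disc misses $B_{\ell-\kappa}$. For $i\ge4$, let $Z_i$ count the sites of $W_i$ that are joined to distance $2^{i-3}$. It depends only on $W_i^+$. For $i\le3$ put $Z_i=1+|W_i|$. Define
\begin{equation}\label{eq:Q}
Q=2\sum_{0\le i\le k\le\ell}\one_{A_{0,i-\kappa}}\,\one_{O_{i+1,k-\kappa}}\,Z_iZ_k .
\end{equation}

Whatever the state of $B_0$, two distinct clusters meeting $B_0$, with sizes $a$ and $a'$, satisfy
\begin{equation}\label{eq:pair}
(1+a)(1+a')\le Q .
\end{equation}
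We allow either cluster to be empty. To prove \eqref{eq:pair}, add a dummy point in $W_0$ to each cluster, and count pairs with one point from each. Suppose the points lie in $W_i$ and $W_k$ with $i\le k$. Then both clusters reach $W_i$ and one reaches $W_k$. So both indicators in \eqref{eq:Q} equal one, and the two points are counted by $Z_i$ and $Z_k$.

In each term of \eqref{eq:Q}, the two indicators and the triple $(Z_i,Z_k,G)$ depend on disjoint sets of cells. Lemmas~\ref{lem:mass} and~\ref{lem:arms}, (F1) and H\"older's inequality therefore give
\begin{equation}\label{eq:Qnorm}
\|\cN_jQ\|_T+s\|\cN_j(Q/G)\|_T\le C\sum_{i\le k}w_is_i\,2^{-c(k-i)}s_k\le Cs^2\pi_4(L).
\end{equation}
The last step uses $w_is_i\le Cs\pi_4(L)$ and $s_k\le C2^{k-\ell}s$, both from \eqref{eq:s}.

Now make $v$ empty, and let $a_1\ge a_2\ge\cdots$ be the sizes of the at most six clusters next to it. Occupying $v$ merges some of them into a cluster of size at most $1+a_1+5a_2$. This changes each of $\sum_im_i^2$ and $f_1^2$ by at most $C(1+a_1)(1+a_2)$. Since $f_1\ge G/2$,
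\begin{equation}\label{eq:osc}
\osc_vf_1\le CQ/G,\qquad \osc_vf_2\le CQ .
\end{equation}

For $n=1,2$, let $g=f_n-\E_vf_n$. This function is determined by the cells of $B_0$, the clusters next to $v$, and the value of $f_1$ when $v$ is empty. Unrevealed clusters of $W_j^+$ affect none of these, so \eqref{eq:local} applies. With \eqref{eq:Qnorm} and \eqref{eq:osc} it gives
\[
\|g\|_T\le Cs^n\pi_4(L),\qquad \|g-\E_{W_j}g\|_T\le C2^{-cj}s^n\pi_4(L)\quad(j\ge3).
\]
The square of the last norm is the sum of $\rho^{2|S|}\|(f_n)_S\|_2^2$ over the sets $S\ni v$ that meet $W_j$. A set $S\ni v$ of diameter at least $r$ meets some $W_j$ with $2^j\ge r/2$. Summing over such $j$, and using the first bound for small $r$, proves \eqref{eq:crit} for $f_n$ with $h=s^n\pi_4(L)$.

The hypothesis of Proposition~\ref{prop:crit}(iv) also holds. If the variables adjacent to $e$ vanish, then $e$ affects only clusters of at most two sites. So $\nabla_ef_1=0$ and $|\nabla_ef_2|\le2$, while $s^2\pi_4(L)\ge cs\to\infty$.

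\subsection{Lower bound for the largest cluster}\label{sec:lowM}

Given $e$ and a large radius $r$, choose $z$ at distance $3r$ from $e$. Suppose the disc of radius $9r$ about $z$ lies in the sample. Let $\Gamma=\{2r<|x-z|\le4r\}$. Let $H$ be the event that
\begin{itemize}
\item with $\omega_e=0$, no open path crosses $\Gamma$;
\item with $\omega_e=1$, an open path joins $\{|x-z|\le r\}$ to $\{|x-z|>8r\}$.
\end{itemize}
By (F2), $\P(H)\ge c\pi_4(r)$: extend the two open arms from $e$ radially, and join the two closed arms around $\Gamma$.

Given the variables in $\Gamma$, the event $H$ is increasing in the others. By the Harris inequality we may add the events of Lemma~\ref{lem:mass}(b) in the annuli about $z$ with radii $(r,2r)$ and $(4r,8r)$. Thus, with probability at least $c_K\pi_4(r)$, switching on $\omega_e$ merges two clusters of at least $Ks(r)$ sites each.

Take $r=cL$, which is possible for $cL^2$ choices of $e$. Choose $K$ so that $t=Ks(r)\ge2\E f_1$. Reveal the clusters that switching on $\omega_e$ would merge. The other clusters belong to an independent percolation on a subgraph of $\Lambda$. By Markov's inequality, with conditional probability at least $1/2$ none of them has more than $t$ sites. If two of the revealed clusters have at least $t$ sites, this forces $\nabla_ef_1\ge t$. Since $\nabla_ef_1\ge0$ always,
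\begin{equation}\label{eq:lowM}
\E\nabla_ef_1\ge cs\pi_4(L)\qquad\text{for at least $cL^2$ values of $e$.}
\end{equation}

\subsection{Lower bound for the mean cluster size}

The function $f_2$ is not monotone. It decreases when the largest cluster absorbs another large one, so $\E\nabla_ef_2$ might cancel. We show that the positive contribution dominates near a corner.

Let $o$ be a corner of the sample with angle $\theta$. Put $d=\delta L$, where $\delta$ is small and will be fixed later. In this subsection the constants do not depend on $\delta$, and $L\ge L_0(\delta)$. Fix $c_0$ so small that, within distance $8c_0L$ of $o$, the sample is a sector.

Let $\vartheta_1(r,R)$ and $\vartheta_2(r,R)$ be the probabilities that the annular sector $r<|x-o|\le R$ has at least one and at least two crossing clusters. We set them equal to $1$ if $R<2r$. By (F1), $\vartheta_1$ is quasi-multiplicative, and it changes by a bounded factor when a radius is doubled. For $\theta\le\theta_0$ we have
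\begin{equation}\label{eq:corner}
\vartheta_2(r,R)\le C(r/R)^2\,\vartheta_1(r,R)\qquad(d\le r\le R\le c_0L).
\end{equation}

In SB, the sector between radii $r$ and $2r$ contains $c/\theta$ disjoint pieces of bounded aspect ratio. Each is blocked by a closed path with probability bounded below independently of $\theta$. For small $\theta$ this gives $\vartheta_1(r,2r)\le1/4$, and hence $\vartheta_1(r,R)\le C(r/R)^2$. Then \eqref{eq:corner} follows from the BK bound $\vartheta_2\le\vartheta_1^2$.

In DS, both probabilities have conformally invariant limits \cite{Smirnov,CN}. Map the sector to a half-plane by $z\mapsto z^{\pi/\theta}$. The limit of $\vartheta_1$ is of order $(r/R)^{\pi/(3\theta)}$ by Cardy's formula. The limit of $\vartheta_2$ is $O((r/R)^{2\pi/\theta})$ by (F3). This gives \eqref{eq:corner} when $5\pi/(3\theta)\ge2$, that is, when $\theta\le5\pi/6$.

Choose $cd^2$ variables $e$ for which the construction of Section~\ref{sec:lowM}, with $r=cd$, fits in the sample within distance $d$ of $o$. Let $v$ be the site to which $e$ is assigned, and put
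\[
\Pi=\pi_4(d)\,s(d)\max_{d\le R\le c_0L}s(R)\vartheta_1(d,R),
\]
with the maximum over dyadic multiples $R$ of $d$.

Evaluate $f_1$ at $\omega_e=0$. Let $a_1\ge a_2\ge a_3\ge0$ be the sizes of the clusters merged by switching on $\omega_e$, and let $a\le1+3a_1$ be the size of the resulting cluster. There are two cases.
\begin{itemize}
\item If $a\le f_1$, then $\nabla_ef_2\ge2a_1a_2$.
\item If $a>f_1$, then $\nabla_ef_2=f_1^2-\sum_ia_i^2\ge-2a_2^2$, and $1+a_1\ge G/6$.
\end{itemize}
With \eqref{eq:pair} this gives
\begin{equation}\label{eq:signs}
\nabla_ef_2\ge2a_1a_2\one_{\{a\le f_1\}}-C(Q/G)^2 .
\end{equation}

\emph{The negative term.} By the independence in \eqref{eq:Q} and H\"older's inequality,
\[
\|Q/G\|_2\le C\sum_{i\le k}\sqrt{\tau_{ik}},\qquad
\tau_{ik}=\P(A_{0,i-\kappa})\,\P(O_{i+1,k-\kappa})\,s_i^2s_k^2/s^2 .
\]
In what follows, radii above $c_0L$ are replaced by $c_0L$, at the cost of a constant.

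If $2^i\ge d$, then \eqref{eq:A} and \eqref{eq:corner} bound the product of the two probabilities by
\[
C\pi_4(d)\,(d/2^i)^2\,\vartheta_1(d,2^k).
\]
Also $(d/2^i)^2s_i\le C(d/2^i)^cs(d)$ by \eqref{eq:s}. If $2^i<d$, then $\P(A_{0,i-\kappa})s_i\le C\pi_4(d)s(d)$, and $\P(O_{i+1,k-\kappa})s_k$ is at most a constant times the maximum in $\Pi$. In both cases, taking $c\le1/2$,
\[
\tau_{ik}\le C\,\Pi\,(d/2^i)^c\,2^{i-\ell}\,2^{k-\ell}.
\]
Summing the square roots gives $\E(Q/G)^2\le C\delta^c\Pi$.

\emph{The positive term.} Let $R$ attain the maximum in $\Pi$. Let $H_1$ be the intersection of $H$ with the following two increasing events, neither of which involves $\Gamma$.
\begin{itemize}
\item The annulus $r<|x-z|\le2r$ contains a surrounding cluster with at least $s(r)$ sites.
\item In the region $|x-z|>4r$, $|x-o|\le2R$, some cluster contains a circuit around $z$ within distance $8r$ of $z$, reaches distance $R$ from $o$, and has at least $s(R)$ sites.
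\end{itemize}
The second event has probability at least $c\vartheta_1(d,R)$. To see this, use (F1) and the Harris inequality to glue together the circuit, a crossing of the sector, and a cluster from Lemma~\ref{lem:mass}(b) placed between radii $R$ and $2R$. As in Section~\ref{sec:lowM}, it follows that
\[
\P(H_1)\ge c\pi_4(d)\vartheta_1(d,R).
\]

Let $H_2$ be the event that the sector between radii $2R$ and $4R$ is not crossed. It is independent of $H_1$ and has probability at least $c$. On $H_2$ we have $a\le\sum_{2^k\le CR}Z_k$.

The event $H_1$ requires two clusters from $v$ to distance $cd$, and an arm from radius $d$ to radius $R$. Dropping these requirements in $W_k^+$ makes them independent of $Z_k$. Hence
\[
\E(Z_k\one_{H_1})\le Cs_k\,\pi_4(d)\vartheta_1(d,R).
\]
By Markov's inequality, $a\le Cs$ with conditional probability at least $1/2$ given $H_1\cap H_2$.

Independently, by Lemma~\ref{lem:mass}(b), a distant part of the sample contains a cluster larger than this bound with probability at least $c$. On the intersection of all these events, $a\le f_1$ and $a_1a_2\ge cs(d)s(R)$. So the first term of \eqref{eq:signs} has mean at least $c\Pi$.

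Now fix $\delta$ so small that $C\delta^c\le c/2$. Since $\Pi\ge\pi_4(d)s(d)^2$, we obtain, with new constants,
\begin{equation}\label{eq:lowchi}
\E\nabla_ef_2\ge cs^2\pi_4(L)\qquad\text{for at least $cL^2$ values of $e$.}
\end{equation}

\subsection{Completion of the proof}

\emph{The size of $\eps_L$.} Revealing all clusters that meet a random grid of spacing $\lceil L^{1/4}\rceil$ determines $f_1$. Lemma~\ref{lem:reveal} with $W=\Lambda$ and Lemma~\ref{lem:transfer} then bound the GC variance of $\av{f_1}$ by $CL^{-c}s^2$. By \eqref{eq:b} and \eqref{eq:lowM}, this variance is at least $cs^2\eps_L^2$. Hence $\eps_L^2\le L^{-c}$. The bound $\eps_L^2\ge L^{-2+c}$ follows from (F1) and (F3). On the triangular lattice, Du, Gao, Li and Zhuang \cite{DGLZ}, sharpening \cite{SW}, proved $\pi_4(L)\asymp L^{-5/4}$. So $\eps_L^2\asymp L^{-1/2}$ in DS.

\emph{The denominator of $\chi$.} Let $\mu$ be the probability that a site is occupied, and put
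\[
u=\frac{\sum_im_i-f_1}{\mu|\Lambda|}.
\]
Choose $0<\eta<1/4$ with $s/L^2\le CL^{-2\eta}$. Let $\phi(u)=1/u-1$ for $|u-1|\le L^{-\eta}$, and extend $\phi$ continuously by constants. By Lemma~\ref{lem:mass} and binomial concentration, outside a negligible event we have
\[
\frac{\sum_{i\ge2}m_i^2}{\sum_{i\ge2}m_i}=\frac{f_2+f_2\,\phi(u)}{\mu|\Lambda|},
\]
and $|f_2|\le L^\eta s^2$ even after changing any one cell. Outside this event, \eqref{eq:osc} gives
\[
\osc_v\big(f_2\,\phi(u)\big)\le CL^{-\eta}Q+CL^{\eta-2}s^2(1+Q/G).
\]
By \eqref{eq:Qnorm} and $s\pi_4(L)\ge c$, the right side has $T$-norm at most $CL^{-\eta}s^2\pi_4(L)$. All our functions are bounded by powers of $L$, so negligible events do not affect these estimates.

By \eqref{eq:ES} and Lemma~\ref{lem:transfer}, the following therefore hold in $L^2$ of either ensemble:
\begin{equation}\label{eq:final}
|\Lambda|M=\av{f_1}+o(s\eps_L),\qquad
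\mu|\Lambda|\chi=\av{f_2}+\gamma_L+o(s^2\eps_L).
\end{equation}
Here $\gamma_L=\E(f_2\phi(u))=o(s^2)$ is a constant.

\emph{The four statements.} By \eqref{eq:final} and Proposition~\ref{prop:crit}(i), $|\Lambda|[M]\asymp s$ and $|\Lambda|[\chi]\asymp s^2$. For each observable, the ratio of the two ensemble means tends to one. Parts (a) and (b) now follow from Proposition~\ref{prop:crit}(i) and (iv), together with \eqref{eq:lowM} and \eqref{eq:lowchi}.

Condition \eqref{eq:crit} holds, with $h=\pi_4(L)$, for every linear combination of $f_1/\E f_1$ and $f_2/\E f_2$. Proposition~\ref{prop:crit}(iii) and the Cram\'er--Wold device give (c).

The identity $\sqrt{p(1-p)/N}\,\partial_p[X]_\GC=[X\zeta]_\GC$ shows that the errors in \eqref{eq:final} do not affect Proposition~\ref{prop:crit}(ii). This gives the formula in (d). Finally, \eqref{eq:lowM} and the monotonicity of $f_1$ show that for $X=M$ the right side of that formula is at least $c\eps_L^2$. With (a), this gives the bounds on $R_M^\Ca/R_M^\GC$. \qed

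\section{Conclusion}
\label{sec:conclusion}

At every interior point of the site-bond critical curve, the largest cluster is weakly, and not strongly, self-averaging. Its relative variance has the Harris--Aharony order, and its fluctuations are Gaussian. For frozen vacancies on the triangular lattice, the law $R_M\asymp R_\chi\asymp L^{-1/2}$ expected in \cite{V} is proved in full, for example in every parallelogram sample.

Fixing the number of impurities changes the amplitude of $R_M$ but not its order. Part (d) of the theorem is consistent with the fits in \cite{V}. There the two amplitudes differ strongly for the monotone quantity $M$ ($0.0041$ and $0.0147$), and very little for $\chi$ ($0.0243$ and $0.0259$), whose mean has a maximum near the critical point.

Two questions are not settled here. First, on the square lattice our theorem shows that $R_M=L^{-1/2+o(1)}$ holds exactly when the annealed model has four-arm exponent $5/4$, and we do not prove that value. Second, the lower bound for $R_\chi$ is not proved on the torus, nor for a square sample of the site-bond model. In the latter case the only missing step is \eqref{eq:corner}, which would follow from convergence to the same scaling limit as on the triangular lattice.

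\begin{thebibliography}{99}
\bibitem{Harris} A. B. Harris, J. Phys. C \textbf{7}, 1671 (1974).
\bibitem{AH} A. Aharony and A. B. Harris, Phys. Rev. Lett. \textbf{77}, 3700 (1996).
\bibitem{WD} S. Wiseman and E. Domany, Phys. Rev. E \textbf{52}, 3469 (1995); Phys. Rev. E \textbf{58}, 2938 (1998).
\bibitem{AHW} A. Aharony, A. B. Harris and S. Wiseman, Phys. Rev. Lett. \textbf{81}, 252 (1998).
\bibitem{V} O. A. Vasilyev, \emph{Two-dimensional site-bond percolation as an example of self-averaging system}, arXiv:cond-mat/0204383.
\bibitem{BKS} I. Benjamini, G. Kalai and O. Schramm, Publ. Math. IH\'ES \textbf{90}, 5 (1999).
\bibitem{ABGM} D. Ahlberg, E. Broman, S. Griffiths and R. Morris, \emph{Noise sensitivity in continuum percolation}, arXiv:1108.0310.
\bibitem{GPS} C. Garban, G. Pete and O. Schramm, Acta Math. \textbf{205}, 19 (2010).
\bibitem{TV} V. Tassion and H. Vanneuville, \emph{Noise sensitivity of percolation via differential inequalities}, arXiv:2011.04572.
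\bibitem{Van} H. Vanneuville, \emph{Quantitative quenched Voronoi percolation and applications}, arXiv:1806.08448.
\bibitem{AGMT} D. Ahlberg, S. Griffiths, R. Morris and V. Tassion, Adv. Math. \textbf{286}, 889 (2016).
\bibitem{Kesten} H. Kesten, Commun. Math. Phys. \textbf{109}, 109 (1987).
\bibitem{KSZ} H. Kesten, V. Sidoravicius and Y. Zhang, Electron. J. Probab. \textbf{3}, no.~10 (1998).
\bibitem{Nolin} P. Nolin, Electron. J. Probab. \textbf{13}, 1562 (2008).
\bibitem{KST} L. K\"ohler-Schindler and V. Tassion, \emph{Crossing probabilities for planar percolation}, arXiv:2011.04618.
\bibitem{GMM} L. Gassmann, I. Manolescu and M. Mohanarangan, \emph{Generic arm separation for planar percolation models}, arXiv:2611.26458.
\bibitem{Nguyen} B. G. Nguyen, J. Stat. Phys. \textbf{50}, 715 (1988).
\bibitem{BCKS} C. Borgs, J. T. Chayes, H. Kesten and J. Spencer, Commun. Math. Phys. \textbf{224}, 153 (2001).
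\bibitem{LPV} J. L. Lebowitz, J. K. Percus and L. Verlet, Phys. Rev. \textbf{153}, 250 (1967).
\bibitem{SS} O. Schramm and J. E. Steif, Ann. of Math. \textbf{171}, 619 (2010).
\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean Functions} (Cambridge University Press, 2014).
\bibitem{Smirnov} S. Smirnov, C. R. Acad. Sci. Paris S\'er. I \textbf{333}, 239 (2001).
\bibitem{CN} F. Camia and C. M. Newman, Commun. Math. Phys. \textbf{268}, 1 (2006).
\bibitem{DGLZ} H. Du, Y. Gao, X. Li and Z. Zhuang, \emph{Sharp asymptotics for arm probabilities in critical planar percolation}, arXiv:2205.15901.
\bibitem{SW} S. Smirnov and W. Werner, Math. Res. Lett. \textbf{8}, 729 (2001).
\end{thebibliography}

\end{document}
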